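\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ug}{\underline{g}}
\newcommand{\og}{\overline{g}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Nonlinear evaluations without domination]{Dynamically Consistent Nonlinear Evaluations without Domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
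Which dynamically consistent evaluations $\cE_{s,t}[\cdot]$ of contingent claims come from a backward stochastic differential equation? In a Brownian filtration, Peng proved that $\cE$ is a $g$--evaluation if $\cE_{s,t}[X]-\cE_{s,t}[X']\le\cE^{g_\mu}_{s,t}[X-X']$ for all $X,X'$, where $g_\mu=\mu(|y|+|z|)$. We show that this domination is needed only when $X-X'$ is a constant, and that even there it can be relaxed.

Under this much weaker condition, a strictly monotone evaluation is a $g$--evaluation if and only if it is continuous under bounded almost sure convergence. The generator is continuous and grows at most quadratically in $z$, although no growth condition is assumed. In particular, every continuous, strictly monotone, translation invariant, filtration consistent nonlinear expectation is a $g$--expectation. Without strict monotonicity we obtain a characterization by interval--valued generators. Examples show that none of the hypotheses can be omitted.
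\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Consider an agent whose information is the filtration $(\cF_t)$ of a $d$--dimensional Brownian motion $B$. To a claim $X$ that becomes known at time $t\le T$, the agent assigns at each time $s\le t$ an $\cF_s$--measurable value $\cE_{s,t}[X]$. Following Peng \cite{Peng}, we require, for $r\le s\le t$:

\smallskip
\noindent\textbf{(A1)} $\cE_{s,t}[X]\ge\cE_{s,t}[X']$ if $X\ge X'$;

\noindent\textbf{(A2)} $\cE_{t,t}[X]=X$;

\noindent\textbf{(A3)} $\cE_{r,s}[\cE_{s,t}[X]]=\cE_{r,t}[X]$;

\noindent\textbf{(A4)} $1_A\cE_{s,t}[X]=1_A\cE_{s,t}[1_AX]$ for $A\in\cF_s$;

\noindent\textbf{(A4$_0$)} $\cE_{s,t}[0]=0$.
\smallskip

The standard examples are the $g$--evaluations $\cE^g_{s,t}[X]:=Y_s$, where $Y$ solves the backward stochastic differential equation (BSDE, see \cite{PP})
\begin{equation}\label{bsde}
Y_r=X+\int_r^tg(u,Y_u,Z_u)\,du-\int_r^tZ_u\,dB_u .
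\end{equation}
Peng asked whether all sufficiently regular evaluations arise in this way. He proved \cite[Theorem 3.1]{Peng} that they do, with a Lipschitz $g$, under the domination condition

\smallskip
\noindent\textbf{(A5)} $\cE_{s,t}[X]-\cE_{s,t}[X']\le\cE^{g_\mu}_{s,t}[X-X']$ for all $X,X'$, where $g_\mu=\mu(|y|+|z|)$.
\smallskip

The translation invariant case had been treated by Coquet, Hu, M\'emin and Peng \cite{CHMP}, and was carried to other filtrations by Royer \cite{Royer} and Cohen \cite{Cohen}. Zheng and Li \cite{ZL} replaced $g_\mu$ in (A5) by $\mu|y|+\phi(|z|)$, with $\phi$ a modulus of continuity. Hu, Ma, Peng and Yao \cite{HMPY} and Zheng \cite{Zheng} reached quadratic generators that are deterministic, locally Lipschitz and independent of $y$. They assume independent increments, together with domination conditions or, in \cite{Zheng}, absolute continuity and convergence conditions.

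For concave or convex translation invariant expectations one can use duality. Delbaen, Peng and Rosazza Gianin \cite{DPR} represented the penalty term. For deterministic penalties, Delbaen, Hu and Bao \cite{DHB} showed that strict monotonicity, solvability of the BSDE and quadratic growth are equivalent. Ferrari, Laeven, Rosazza Gianin and Zullino \cite{FLRZ} recently obtained random convex generators under an entropic bound. Their result without convexity rests on (A5).

The purpose of this paper is to answer Peng's question without convexity, without independent increments, and without any bound on the way $\cE$ responds to risk. We keep (A5) only for \emph{constant} $X-X'$, where it merely bounds the interest rate, and we allow even this to fail by a multiple of the conditional variance of $X$. For a translation invariant expectation nothing is left of it. We then prove (Theorem \ref{main}) that a strictly monotone evaluation is a $g$--evaluation exactly when it satisfies the bounded convergence theorem. Quadratic growth of $g$ is part of the conclusion. Without strict monotonicity the generator may become an interval, and we characterize this case too. The statement with no condition at all on constants is false (Example \ref{ex1}).

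The nonlinear Doob--Meyer decomposition used in \cite{CHMP,Peng,ZL} depends on domination, so we argue differently. Continuity prevents an $\cE$--supermartingale from making a fixed gain with conditional probability close to one. If $|\cE_{s,t}[X]-E[X|\cF_s]|$ were often much larger than the conditional variance of $X$, one could make such a gain by collecting the favourable increments. This idea comes from the no--arbitrage proofs of the semimartingale property \cite{DS,BSV}; here it has to be used without rescaling the increments. It shows that $\cE$--martingales are semimartingales with a quadratic bound on the drift. We then define the generator as an envelope of drifts, and identify it by pasting supermartingales.

Section \ref{s2} fixes the setting. Section \ref{s3} states the main theorem, with corollaries and examples. Sections \ref{s4}--\ref{s6} prepare its proof, which is given in Section \ref{s7}. Two lemmas of classical stochastic calculus are proved in Section \ref{s8}.

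\section{Basic setting and evaluations generated by BSDE}\label{s2}

\subsection{Basic setting}
The filtration $(\cF_t)$ is generated by $B$ and augmented by the null sets. Thus every martingale is continuous and every stopping time is predictable. We write $E_s$ and $\Var_s$ for the conditional mean and variance given $\cF_s$, and ``a.e.'' refers to $dr\times dP$. An \emph{It\^o process} has the form $dY=-\alpha\,dr+Z\,dB$, with $\alpha,Z$ predictable and $\int(|\alpha|+|Z|^2)\,dr<\infty$ a.s.

\begin{definition}
An \emph{evaluation} is a system of maps $\cE_{s,t}:L^\infty(\cF_t)\to L^\infty(\cF_s)$, $0\le s\le t\le T$, satisfying (A1)--(A4) and (A4$_0$). It is an \emph{$\cF_t$--consistent expectation} if also $\cE_{s,t}[X]=X$ for $X\in L^\infty(\cF_s)$. A bounded adapted process $U$ on an interval is an \emph{$\cE$--supermartingale} if $\cE_{s,t}[U_t]\le U_s$ for all $s\le t$ in that interval. We define $\cE$--submartingales and $\cE$--martingales likewise.
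\end{definition}

We use three qualitative conditions, each required for all $t$. In the last two, $X_n\in L^\infty(\cF_t)$ is any uniformly bounded sequence converging a.s.\ to $X$.

\smallskip
\noindent\textbf{(S)} If $X\ge X'$ and $\cE_{0,t}[X]=\cE_{0,t}[X']$, then $X=X'$.

\noindent\textbf{(C$_0$)} $\cE_{0,t}[X_n]\to\cE_{0,t}[X]$.

\noindent\textbf{(C)} $\esssup_{s\le t}|\cE_{s,t}[X_n]-\cE_{s,t}[X]|\to0$ in probability.
\smallskip

\noindent The essential supremum is that of a family of random variables. Strict monotonicity (S) is part of the definition of a nonlinear expectation in \cite{CHMP}.

The restriction of (A5) to constant differences reads

\smallskip
\noindent\textbf{(A5$_0$)} $\cE_{s,t}[X+c]-\cE_{s,t}[X]\le e^{\mu(t-s)}c^+-e^{-\mu(t-s)}c^-$ for all $c\in\R$.
\smallskip

\noindent For $\mu=0$ this is translation invariance. For every $\mu\ge0$ it implies the following condition, which is the one we shall assume.

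\smallskip
\noindent\textbf{(T)} For each $K\ge1$ we have $\sup_{s\le t}\|\cE_{s,t}[\pm K]\|_\infty<\infty$, and there is a constant $\mu_K$ such that, for $c\in\R$ and $|X|,|X+c|\le K$,
\begin{equation}\label{T}
\big|\cE_{s,t}[X+c]-\cE_{s,t}[X]-c\big|\le\mu_K|c|\,(t-s+\Var_sX).
\end{equation}

All these conditions pass from $\cE$ to the evaluation $\tilde\cE_{s,t}[X]:=-\cE_{s,t}[-X]$. The words ``by symmetry'' refer to this fact.

\subsection{Generators}

\begin{definition}\label{gen}
A \emph{generator} is a pair $(\ug,\og)$ of real functions of $(\omega,r,y,z)\in\Omega\times[0,T]\times\R\times\R^d$, measurable for the product of the predictable and Borel $\sigma$--fields, with the following properties for a.e.\ $(r,\omega)$.

\noindent\textbf{(G1)} $\ug$ is lower and $\og$ is upper semicontinuous in $(y,z)$, $\ug\le\og$, and $\ug(r,0,0)\le0\le\og(r,0,0)$.

\noindent\textbf{(G2)} For each $K$ there is a constant $\nu_K>0$ such that both $f=\ug$ and $f=\og$ satisfy
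\[
|f(r,y,z)-f(r,y',z)|\le\nu_K(1+|z|^2)|y-y'|,\qquad |y|,|y'|\le K.
\]
\textbf{(G3)} For each $K$ there are nonnegative predictable processes $\ell$ and $\gamma$, with $\gamma$ nondecreasing and $\gamma_T+\int_0^T\ell\,dr<\infty$ a.s., such that both functions satisfy
\[
|f(r,y,z)|\le\ell_r+\gamma_r|z|^2,\qquad |y|\le K.
\]
\end{definition}

We say that $\cE$ \emph{has the generator} $(\ug,\og)$ if, for all $s\le t$ and $X\in L^\infty(\cF_t)$, there is exactly one bounded It\^o process $Y$ on $[s,t]$ with
\begin{equation}\label{incl}
dY=-\alpha\,dr+Z\,dB,\qquad \ug(r,Y,Z)\le\alpha\le\og(r,Y,Z)\ \text{ a.e.},\qquad Y_t=X,
\end{equation}
and if $Y_r=\cE_{r,t}[X]$ for $r\in[s,t]$. When $\ug=\og=g$, we call $\cE$ a \emph{$g$--evaluation}. In that case \eqref{incl} is the BSDE \eqref{bsde}, $g$ is continuous in $(y,z)$, and $g(r,0,0)=0$.

\section{Main result: a continuous evaluation has a generator}\label{s3}

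\begin{theorem}\label{main}
Let $\cE$ be an evaluation satisfying (T).

(i) $\cE$ has a generator if and only if it satisfies (C). The generator is unique, up to a null set of $(r,\omega)$.

(ii) Suppose that $\cE$ satisfies (S). Then $\cE$ is a $g$--evaluation if and only if it satisfies (C$_0$).
\end{theorem}

For generators that are Lipschitz in $y$, the characterization needs no standing hypothesis.

\begin{corollary}\label{cor1}
Let $\mu\ge0$. An evaluation has a generator that is $\mu$--Lipschitz in $y$ if and only if it satisfies (A5$_0$) and (C).
\end{corollary}

Taking $\mu=0$ and using Theorem \ref{main}(ii), we remove domination entirely from the theorem of \cite{CHMP}.

\begin{corollary}\label{cor2}
Let $\cE$ be a strictly monotone, translation invariant, $\cF_t$--consistent expectation. Then $\cE_{0,T}$ is continuous under bounded a.s.\ convergence if and only if $\cE$ is a $g$--evaluation. In that case $g=g(r,z)$ is continuous in $z$, $g(r,0)=0$, and $|g(r,z)|\le\ell_r+\gamma_r|z|^2$ with $\ell,\gamma$ as in (G3).
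\end{corollary}

When domination does hold, it gives a modulus of continuity for $g$. In this way Theorem \ref{main} contains the representation theorems of \cite{Peng} and \cite{ZL}.

\begin{corollary}\label{cor3}
Let $f=\mu|y|+\phi(|z|)$, with $\phi$ continuous, increasing and subadditive, and $\phi(0)=0$. Let $\cE$ be defined on $L^2$ and satisfy (A1)--(A4), (A4$_0$), and (A5) with $f$ in place of $g_\mu$. Then $\cE=\cE^g$ on $L^2$, where $|g(r,y,z)-g(r,y',z')|\le f(y-y',z-z')$.
\end{corollary}

The next three examples show that (T), (C$_0$) and (S) are all needed to obtain a $g$--evaluation.

\begin{example}\label{ex1}
Let $u$ be continuous and strictly increasing, and let $\cE_{s,t}[X]=u^{-1}(E_su(X))$. This $\cF_t$--consistent expectation satisfies (S) and (C).

Suppose that $u\in C^3$ and $u'>0$. With $\psi=u'\circ u^{-1}$ and $W=u(X+c)$, Taylor's formula gives
\[
\partial_c\,\cE_{s,t}[X+c]=E_s\psi(W)/\psi(E_sW)=1+O(\Var_sX)
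\]
uniformly for $|X+c|\le K$. So (T) holds, and $g=u''(y)|z|^2/(2u'(y))$. This is the reason for the variance in \eqref{T}.

Now take $u(x)=x+x^+$, and let $\tau$ be the exit time of $B^1$ from $(-1,1)$. By Tanaka's formula, the $\cE$--martingale $u^{-1}(B^1_{r\wedge\tau})$ contains a local time. It is not an It\^o process, so it solves no equation of the form \eqref{bsde}.
\end{example}

\begin{example}
Let $A_n=\{B^1_{1/n}>1\}$. Put $\cE_{s,t}=E_s$ for $s>0$, and
\[
\cE_{0,t}[X]=\tfrac12E[X]+\tfrac12\limsup_nE[X|A_n].
\]
Axiom (A3) holds because $A_n\in\cF_s$ for $n\ge1/s$. This is a strictly monotone, translation invariant expectation. It violates (C$_0$): the indicators of $\bigcup_{n\ge m}A_n$ decrease to $0$ a.s., while their values remain at least $\frac12$.
\end{example}

\begin{example}
Let $d=1$ and let $\tau$ be as in Example \ref{ex1}. For $r\le\tau$, let $[\ug,\og]$ be $\{1\}$, $[-1,1]$ or $\{-1\}$ according as $z<0$, $z=0$ or $z>0$. For $r>\tau$, let it be $\{0\}$. The solutions of \eqref{bsde} for the Lipschitz functions $1_{\{r\le\tau\}}\max\{-1,\min\{1,1-nz\}\}$ are uniformly bounded and decrease with $n$. By Lemma \ref{stab} below, their limit solves \eqref{incl}.

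Let $Y,Y'$ be bounded solutions on $[s,t]$, with $X\le X'$ on a set $A\in\cF_s$. Both are ordinary martingales after $\rho=(\tau\vee s)\wedge t$, so $Y_\rho\le Y'_\rho$ on $A$. Since $\alpha\le\alpha'$ when $Z>Z'$, we have $\alpha-\alpha'\le2\eps^{-1}|Z-Z'-\eps|$ for each $\eps>0$. By Girsanov's theorem, $Y-Y'-\eps(B-B_s)$ is a submartingale on $[s,\rho]$ under an equivalent measure. Hence $Y_s-Y'_s\le2\eps$ on $A$, and so $Y_s\le Y_s'$ on $A$.

This gives uniqueness, (A1) and (A4), and therefore (A3). We obtain a translation invariant expectation. By Theorem \ref{main}(i), it satisfies (C) and is not a $g$--evaluation.
\end{example}

\begin{remark}
The exponent $2$ in (G3) is attained, and neither $\ell$ nor $\gamma$ can be taken bounded. Indeed, Corollary \ref{cor2} covers the linear expectations with $g=b(r)\cdot z$, for any $b\in L^2(0,T;\R^d)$. It also covers the entropic ones with $g=\xi1_{\{r>T/2\}}|z|^2$, for any finite $\cF_{T/2}$--measurable $\xi>0$. We do not claim that every pair as in Definition \ref{gen} gives a uniquely solvable equation, nor that (T) is necessary outside the situation of Corollary \ref{cor1}.
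\end{remark}

\section{Continuity of $\cE$--martingales}\label{s4}

In Sections \ref{s4}--\ref{s6}, $\cE$ is an evaluation satisfying (T) and (C). We take $\mu_K\ge1$ nondecreasing in $K$ and put $\kappa_K=K\mu_K$. For a finite set of times $\pi=\{t_0<t_1<\cdots\}$ we abbreviate
\[
\cE_i=\cE_{t_i,t_{i+1}},\quad E_i=E_{t_i},\quad\Var_i=\Var_{t_i},\quad\Delta_i=t_{i+1}-t_i,\quad\Delta_iU=U_{t_{i+1}}-U_{t_i}.
\]

By passing to subsequences, (C) extends to uniformly bounded sequences converging in probability. Inequality \eqref{T} extends to $\cF_s$--measurable $c$: use (A4) when $c$ is simple, and then (C). Taking $X=0$ gives
\begin{equation}\label{const}
|\cE_{s,t}[\xi]-\xi|\le\kappa_K(t-s),\qquad \xi\in L^\infty(\cF_s),\ |\xi|\le K.
\end{equation}
Hence, for such $\xi$, the process $\xi-\kappa_{K+1}(r-s)$ is an $\cE$--supermartingale bounded by $K+1$ as long as $0\le r-s\le1/\kappa_{K+1}$. To \emph{freeze} a process means to continue it in this way.

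The following lemma says that an $\cE$--supermartingale cannot make a nearly certain gain.

\begin{lemma}\label{gain}
Let $-K\le a<b\le K$, $h=\min\{1,b-a\}/(8\kappa_{K+1})$ and $\eps>0$. There are $\delta\in(0,1)$ and a stopping time $\theta$, with $P(\theta<\infty)\le\eps$, having the following property. Let $\sigma\le\tau\le\sigma+h$ be stopping times with values in a finite set $\pi\subset[0,T]$. Let $(S_t)_{t\in\pi}$ be adapted, with $|S|\le K$ and $\cE_i[S_{t_{i+1}}]\le S_{t_i}$ on $\{\sigma\le t_i<\tau\}$. Then
\[
P(S_\tau\ge b\,|\,\cF_\sigma)\le1-\delta\quad\text{on }\{S_\sigma\le a,\ \sigma<\theta\}.
\]
\end{lemma}

\begin{proof}
Let $\kappa=\kappa_{K+1}$ and $\bar s=T\wedge h(\lceil s/h\rceil+1)$. Then $\bar s$ takes finitely many values, and $(s+h)\wedge T\le\bar s\le s+2h$. Put
\[
X_A=(b-2\kappa h)1_{A^c}-(K+1)1_A .
\]
By \eqref{const}, $\cE_{s,\bar s}[X_\emptyset]\ge b-4\kappa h\ge(a+b)/2$. Given $\delta$, call $\Lambda\in\cF_s$ \emph{bad at $s$} if, for some $A\in\cF_{\bar s}$,
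\[
P(A|\cF_s)\le\delta\quad\text{and}\quad\cE_{s,\bar s}[X_A]\le a\quad\text{on }\Lambda .
\]
Let $\Lambda_j$ be bad at $s_j$, with corresponding sets $A_j$, where $s_1\le\dots\le s_m$ and all $\bar s_j$ equal $t$. Removing from each $\Lambda_j$ its predecessors, we may suppose the $\Lambda_j$ disjoint. Then $A=\bigcup_j(A_j\cap\Lambda_j)$ has probability at most $\delta$, and by (A4)
\[
\esssup_{s\le t}|\cE_{s,t}[X_A]-\cE_{s,t}[X_\emptyset]|\ge(b-a)/2\quad\text{on }\textstyle\bigcup_j\Lambda_j .
\]
By (C), the probability of this inequality tends to $0$ with $P(A)$. So we can fix $\delta$ such that every countable union of bad sets has probability at most $\eps$. Let $\theta$ be the essential infimum of the stopping times $s1_\Lambda+\infty1_{\Lambda^c}$, over all $s$ and all $\Lambda$ bad at $s$. Then $P(\theta<\infty)\le\eps$, and every set bad at $s$ lies in $\{\theta\le s\}$.

Now fix $s\in\pi$ and let $A=\{\sigma=s,\ S_\tau<b\}$. On $\{\sigma=s\}$, freeze $S$ at $\tau$. Its value at $\bar s$ is then $S_\tau-\kappa(\bar s-\tau)\ge X_A$. Backward induction with (A1), (A3) and (A4) gives $S_s\ge\cE_{s,\bar s}[X_A]$ on $\{\sigma=s\}$. Therefore $\{\sigma=s,\ S_s\le a,\ P(A|\cF_s)\le\delta\}$ is bad at $s$, which proves the lemma.
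\end{proof}

\begin{proposition}
For $X\in L^\infty(\cF_t)$, the process $Y_s=\cE_{s,t}[X]$ has a continuous modification.
\end{proposition}

\begin{proof}
By (T), $|Y|\le K$ for some $K$. Let $D\ni t$ be countable and dense in $[0,t]$. It suffices to show that $Y$ is a.s.\ uniformly continuous on $D$, since any given time can be added to $D$.

Fix $a<b$ in $[-K,K]$. Call a pair $s<s'$ in $D$ an upcrossing if $Y_s\le a$ and $Y_{s'}\ge b$. The points every neighbourhood of which contains an upcrossing form a closed set. Its first point $\sigma$ is a stopping time, because the filtration is right continuous. By compactness and symmetry, it suffices to show that $H=\{\sigma<\infty\}$ is null.

Let $\rho_n$ announce $\sigma$. On $H$, the interval $[\rho_n,\sigma+1/n]$ contains an upcrossing. Choose a finite $\pi_n\subset D$, containing $t$, such that this upcrossing can be found in $\pi_n$ outside a set of probability $2^{-n}$. Let $\sigma_n$ be the first $s\in\pi_n$ with $s\ge\rho_n$ and $Y_s\le a$, or $t$ if there is none. Let $\tau_n$ be the first point of $\pi_n\cap[\sigma_n,\sigma_n+h]$ at which $Y\ge b$, or the last point of that set if there is none.

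Almost surely on $H$ we have $\sigma_n\to\sigma$, and $Y_{\sigma_n}\le a$, $Y_{\tau_n}\ge b$ for large $n$. Since $H\in\cF_\sigma$ and martingales are continuous, $P(H|\cF_{\sigma_n})\to1$ on $H$. Hence $P(Y_{\tau_n}\ge b|\cF_{\sigma_n})\to1$ in probability on $H$. Lemma \ref{gain} gives $H\subset\{\theta<\infty\}$ a.s., so $P(H)\le\eps$ for every $\eps$.
\end{proof}

We always take this modification. Given a bounded continuous adapted process $U$ on $[s,t]$ and partitions $\pi_n$ of $[s,t]$ with mesh tending to $0$, put
\begin{equation}\label{Yn}
Y^n_r=\cE_{r,t_{i+1}}[U_{t_{i+1}}],\qquad t_i\le r<t_{i+1},\quad t_i\in\pi_n .
\end{equation}

\begin{lemma}\label{unif}
$\sup_r|Y^n_r-U_r|\to0$ in probability.
\end{lemma}

\begin{proof}
Let $K$ bound $U$ and all $Y^n$, and let $\omega_n$ be the largest oscillation of $U$ on a cell of $\pi_n$. Apply Lemma \ref{gain} to levels $a$ and $b=a+\eta$, with $\sigma=r$ and $\tau=t_{i+1}$. For large $n$, on $\{Y^n_r\le a,\ U_r\ge a+2\eta,\ \theta=\infty\}$ we get
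\[
P(\omega_n>\eta|\cF_r)\ge P(U_{t_{i+1}}<b|\cF_r)\ge\delta .
\]
By Doob's inequality, this happens for some rational $r$ with probability at most $P(\omega_n>\eta)/\delta$, which tends to $0$. Finitely many levels $a$ cover the event $\{\sup(U-Y^n)>3\eta\}$, and $\eps$ is arbitrary. So the probability of this event tends to $0$. We conclude by symmetry.
\end{proof}

\section{A quadratic estimate and the semimartingale property}\label{s5}

We need the following classical facts, proved in Section \ref{s8}.

\begin{lemma}\label{disc}
Along partitions with mesh tending to $0$, the following limits hold in probability.

(i) Let $\eta_i$ be $\cF_{t_{i+1}}$--measurable and bounded by a fixed constant. If $\sum_i\eta_i^2\to0$, then $\max_m|\sum_{i<m}(\eta_i-E_i\eta_i)|\to0$ and $\sum_i(E_i\eta_i)^2\to0$.

(ii) Let $U$ be a bounded continuous semimartingale on $[s,t]$, with $dU=-dA+Z\,dB$. Then, uniformly in $r$,
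\[
\sum_{t_i<r}E_i\Delta_iU\to-(A_r-A_s),\qquad\sum_{t_i<r}\Var_i\Delta_iU\to\int_s^r|Z|^2du .
\]
\end{lemma}

The next estimate takes over the role of domination.

\begin{proposition}\label{key}
For all $K_0,\eps>0$ there are constants $\lambda,C$ and a stopping time $\theta$, with $P(\theta<\infty)\le\eps$, such that
\[
E\sum_{t_i<\theta}\big(|\cE_i[X_i]-E_iX_i|-\lambda\Var_iX_i\big)^+\le C
\]
for every partition $\pi$ of $[0,T]$ of small enough mesh and all $X_i\in L^\infty(\cF_{t_{i+1}})$ with $|X_i|\le K_0$.
\end{proposition}

\begin{proof}
By symmetry, we may replace the absolute value by $a_i=E_iX_i-\cE_i[X_i]$. Choose $K\ge1$, depending only on $K_0$, that bounds $|X_i|$ and $|\cE_i[X_i]|$. Put $K_1=3K+1$ and $\kappa=\kappa_{K_1}$. Take $h,\delta,\theta$ from Lemma \ref{gain}, for the bound $K_1$ and the levels $0$ and $1$. Thus $\kappa h\le\frac18$. Put
\[
\lambda=\max\{2\kappa,\ 8(4+2K)/\delta\},\qquad w_i=\Delta_i+\Var_iX_i .
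\]
Call $i$ \emph{active} if $t_i<\theta$ and $a_i>\lambda w_i$. This is an $\cF_{t_i}$--measurable event. Let $N_t$ be the sum of the $a_i$ over active $i$ with $t_i<t$.

Let $u<u'\le u+h$ be points of $\pi$, and let $\sigma$ be a stopping time with values in $\pi\cap[u,u']$. Put $S=0$ up to time $\sigma$, and afterwards
\[
\Delta_iS=\begin{cases}X_i-E_iX_i+\frac12a_i&\text{if $i$ is active,}\\ -\kappa\Delta_i&\text{otherwise.}\end{cases}
\]
Stop $S$ at the first time $\tau\ge\sigma$ in $\pi$ at which $|S|\ge1$, or $N-N_\sigma\ge4$, or $u'$ is reached. Then $|S|\le K_1$. At an active step, $S_{t_{i+1}}=X_i+c$ with $c=S_{t_i}-E_iX_i+\frac12a_i$ and $|c|\le K_1$. So \eqref{T} gives
\[
\cE_i[S_{t_{i+1}}]\le\cE_i[X_i]+c+\kappa w_i=S_{t_i}-\tfrac12a_i+\kappa w_i\le S_{t_i}.
\]
At the other steps between $\sigma$ and $\tau$, $\cE_i[S_{t_{i+1}}]\le S_{t_i}$ by \eqref{const}.

Let $M$ be the martingale formed by the active terms $X_i-E_iX_i$ between $\sigma$ and $\tau$. Since $\Var_iX_i\le a_i/\lambda$ for these terms, and $a_i\le2K$,
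\[
E[M_\tau^2|\cF_\sigma]\le(4+2K)/\lambda\le\delta/8 .
\]
So $\max|M|>\frac12$ with conditional probability at most $\delta/2$. On $[\sigma,\tau]$ we have $S\ge M+\frac12(N-N_\sigma)-\frac18$. Hence, if $\max|M|\le\frac12$ and $N_{u'}-N_\sigma\ge4$, then $S$ stays above $-1$ and $S_\tau\ge1$. By Lemma \ref{gain},
\[
P(N_{u'}-N_\sigma\ge4\,|\,\cF_\sigma)\le1-\delta/2
\]
on $\{\sigma<\theta\}$. On $\{\sigma\ge\theta\}$ this is trivial.

We iterate, as in the John--Nirenberg inequality, at the successive times when $N$ has increased by at least $4$. This gives
\[
P\big(N_{u'}-N_u\ge k(4+2K)\big)\le(1-\delta/2)^k,
\]
so that $E[N_{u'}-N_u]\le2(4+2K)/\delta$. If the mesh is at most $h/2$, then $[0,T]$ splits into at most $1+2T/h$ such blocks $[u,u']$. Finally, $\sum_{t_i<\theta}(a_i-\lambda\Var_iX_i)^+\le N_T+\lambda T$.
\end{proof}

\begin{proposition}\label{semi}
Every $\cE$--martingale is a semimartingale.
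\end{proposition}

\begin{proof}
Let $Y$ be an $\cE$--martingale with $|Y|\le K$. Write $\xi_i=\Delta_iY$ and $v_i=\Var_i\xi_i$. Proposition \ref{key}, with $X_i=Y_{t_{i+1}}$, gives $l_i\ge0$ such that
\[
|E_i\xi_i|\le l_i+\lambda v_i,\qquad E\sum_{t_i<\theta}l_i\le C.
\]
Let $k=6\lambda$ and $p_i=P(|\xi_i|>1/k\,|\,\cF_{t_i})$. Since $Y$ is continuous, Lemma \ref{disc}(i) shows that $\sum p_i\to0$ in probability as the mesh tends to $0$. From $e^x\ge1+x+\frac13x^21_{\{|x|\le1\}}$ we get
\[
E_i\Delta_i(e^{kY})\ge e^{kY_{t_i}}\big(k\lambda v_i-kl_i-\tfrac43k^2K^2p_i\big).
\]
Sum over the predictable initial segment $I=\{i:\ t_i<\theta,\ \sum_{j\le i}p_j\le1\}$ and take expectations. This bounds $E\sum_Iv_i$, and hence $E\sum_I|E_i\xi_i|$, independently of the partition.

Let $H$ be an elementary predictable process with $|H|\le1$. Take a fine partition containing its jump times, so that $H=H_i$ on the $i$th cell. Outside an event of probability $2\eps$ we have $\int H\,dY=\sum_IH_i\xi_i$. The $L^1$ norm of this sum is bounded independently of $H$. So the elementary integrals $\int H\,dY$ are bounded in probability. By the Bichteler--Dellacherie theorem \cite[VIII.80]{DM}, $Y$ is a semimartingale.
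\end{proof}

Let $\cU_K$ be the set of $\cE$--supermartingales $U$, each defined on some interval $[s,t]$, that are continuous semimartingales with $|U|\le K$. Let $\cU=\bigcup_K\cU_K$. For $U\in\cU$ we write $dU=-dA+Z\,dB$, and $\alpha$ for the predictable density of the absolutely continuous part of $dA$. We call $(U,Z,\alpha)$ the \emph{triple} of $U$. Outside its interval, $U$ is replaced by the zero martingale, with zero triple and zero increments.

\begin{proposition}\label{bound}
For every countable family $U^k\in\cU_K$ there are finite, nondecreasing, predictable processes $L$ and $\gamma$, with $L$ continuous, such that
\[
dA^k\ge-dL-\gamma|Z^k|^2dr\quad\text{for all }k.
\]
If the $U^k$ are $\cE$--martingales, we can have $|dA^k|\le dL+\gamma|Z^k|^2dr$.
\end{proposition}

\begin{proof}
For an integer $N\ge1$ let $dF^k=-dA^k-N|Z^k|^2dr$. Let $dL^N$ be the smallest positive measure that dominates all $dF^k$. It has no atoms, and its mass $L^N_r\in[0,\infty]$ on $[0,r]$ is adapted and nonincreasing in $N$.

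Take $\lambda,C,\theta$ from Proposition \ref{key}, and let $N\ge\lambda$. Fix $m$, and consider partitions containing the endpoints of the intervals of the $U^k$, $k\le m$. Take $X_i=U^k_{t_{i+1}}$, where $k$ is an $\cF_{t_i}$--measurable index attaining the maximum below. Since $\cE_i[X_i]\le U^k_{t_i}$ by (A4),
\[
E\Big[1_{\{\theta=\infty\}}\sum_i\max_{k\le m}\big(E_i\Delta_iU^k-N\Var_i\Delta_iU^k\big)^+\Big]\le C .
\]
Group the terms according to a fixed coarser partition $(u_j)$. By Lemma \ref{disc}(ii) and Fatou's lemma, the same bound holds with the sum replaced by $\sum_j\max_{k\le m}(F^k_{u_{j+1}}-F^k_{u_j})^+$. These sums increase to $L^N_T$ as $(u_j)$ runs through the dyadic partitions and $m\to\infty$. So $P(L^N_T=\infty)\le\eps$ for $N\ge\lambda$.

It follows that the nondecreasing stopping times $\theta_N=\inf\{r:L^N_r>N\}$ are a.s.\ infinite for large $N$. Also $L^N_{\theta_N\wedge T}\le N$. Put $\theta_0=0$, and set $dL=dL^N$ and $\gamma=N$ on $(\theta_{N-1},\theta_N]$. The last assertion follows by symmetry.
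\end{proof}

\begin{lemma}\label{vol}
Let $U$ be a bounded continuous semimartingale on $[s,t]$, with $dU=-dA+\zeta\,dB$. Define $Y^n$ by \eqref{Yn}, and write $dY^n=-dA^n+Z^ndB$ inside the cells of $\pi_n$. Then $\int_s^t|Z^n-\zeta|^2dr\to0$ in probability.
\end{lemma}

\begin{proof}
Apply Proposition \ref{bound} to the countably many $\cE$--martingales that make up the $Y^n$. Let $D=Y^n-U$, $N\ge1$ and $0<\eta\le1/(8N)$. Let $\tau$ be the first time at which $|D_r|>\eta$ or $\gamma_r+L_r+\int_s^r(|dA|+|\zeta|^2du)>N$, or $t$ if there is none. Before $\tau$,
\[
|dA^n|\le dL+2N(|\zeta|^2+|Z^n-\zeta|^2)\,dr .
\]
Apply It\^o's formula to $D^2$ on each cell, up to $\tau$. The left limit of $D$ vanishes at the end of each complete cell. So $Q=E\int_s^\tau|Z^n-\zeta|^2dr$ satisfies
\[
Q\le\eta^2+2\eta(N+2N^2+2NQ),
\]
where a further localization allows us to suppose $Q$ finite. Thus $Q\le C_N\eta$, with $C_N$ independent of $n$. Now use Lemma \ref{unif}, and let $n\to\infty$, $\eta\to0$ and $N\to\infty$, in this order.
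\end{proof}

\section{$\cE$--supermartingales and the pair $(\ug,\og)$}\label{s6}

\subsection{Construction of the pair}

\begin{lemma}\label{loc}
Let $U\in\cU$ and $K\ge1$. There are countably many elements of $\cU_{K+1}$ such that, a.e.\ on $\{|U|<K\}$, the triple of $U$ equals the triple of one of them.
\end{lemma}

\begin{proof}
Let $U\in\cU_{K'}$ be defined on $[s,t]$, and let $\kappa=\kappa_{K'+1}$. For rational $q\in[s,t)$, put $q'=t\wedge(q+1/\kappa)$, $\tau=q'\wedge\inf\{r\ge q:|U_r|\ge K\}$ and
\[
\tilde U_r=1_{\{|U_q|<K\}}\big(U_{r\wedge\tau}-\kappa(r-\tau)^+\big),\qquad q\le r\le q'.
\]
If $\tau$ is replaced by a stopping time with finitely many values, this is an $\cE$--supermartingale by (A3), (A4) and \eqref{const}. Approximating $\tau$ from above and using (C), we get $\tilde U\in\cU_{K+1}$. These processes and $0$ form the required family.
\end{proof}

The predictable processes form a separable metric space for convergence in $dr\times dP$--measure. So we can fix a sequence $U^k\in\cU$, containing the zero process on $[0,T]$, with the following property: for each integer $K$, the triples of those $U^k$ that lie in $\cU_K$ are dense among all triples from $\cU_K$. Define
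\begin{equation}\label{def}
\ug(r,y,z)=\lim_{\eps\downarrow0}\ \inf\big\{\alpha^k_r:\ |U^k_r-y|+|Z^k_r-z|<\eps\big\}.
\end{equation}
This function is jointly measurable and lower semicontinuous in $(y,z)$. Define $\og$ symmetrically, from $\cE$--submartingales.

The triple of any $U\in\cU_K$ lies, for a.e.\ $(r,\omega)$, in the closure of the set $\{(U^k_r,Z^k_r,\alpha^k_r):U^k\in\cU_K\}$. This has two consequences. First,
\begin{equation}\label{lower}
\alpha\ge\ug(r,U,Z)\quad\text{a.e., for every }U\in\cU .
\end{equation}
Second, by Lemma \ref{loc} and outside one null set of $(r,\omega)$,
\begin{equation}\label{local}
\text{for $|y|<K$, the infimum in \eqref{def} may be restricted to }U^k\in\cU_{K+1}.
\end{equation}

\begin{proposition}\label{G13}
The pair $(\ug,\og)$ satisfies (G1) and (G3).
\end{proposition}

\begin{proof}
By \eqref{local}, Proposition \ref{bound} and symmetry, there are $\ell,\gamma$ as in (G3) with $\ug\ge-\ell-\gamma|z|^2$ and $\og\le\ell+\gamma|z|^2$ for $|y|<K$. The zero process gives $\ug(r,0,0)\le0\le\og(r,0,0)$. It remains to show that $\ug\le\og$.

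By semicontinuity, $G_r=\{(y,z):\ug(r,y,z)\le\og(r,y,z)\}$ is closed. By Proposition \ref{semi}, \eqref{lower} and symmetry, $(Y,Z)\in G$ a.e.\ for every $\cE$--martingale $Y$. By Lemmas \ref{unif} and \ref{vol}, we then have $(U,\zeta)\in G$ a.e.\ for every bounded continuous semimartingale $U$ with martingale part $\int\zeta\,dB$. Take $U=\psi_m(q+z\cdot B)$, where $q,z$ are rational and $\psi_m$ is smooth, bounded and equal to the identity on $[-m,m]$. It follows that $G_r$ contains the dense set of points $(q+z\cdot B_r,z)$.
\end{proof}

We set $\ug=\og=0$ on the exceptional null set, so that both functions are finite.

\subsection{A pasting theorem}
We now prove a converse of \eqref{lower}. Its main case is $\tau=t$, in which $Y$ plays no role.

\begin{theorem}\label{paste}
Let $U$ be a bounded continuous semimartingale on $[s,t]$, with martingale part $\int\zeta\,dB$. Let $Y\in\cU$ be defined on $[s,t]$, and let $\tau$ be a stopping time with values in $[s,t]$. Suppose that $U=Y$ on $(\tau,t]$, and that on $[s,\tau]$
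\[
dU=-\beta\,dr+\zeta\,dB,\qquad\beta\ge\ug(r,U,\zeta)\ \text{ a.e.}
\]
Then $U$ is an $\cE$--supermartingale.
\end{theorem}

\begin{proof}
Take an integer $K$ with $|U|<K$ and $|Y|<K$. Put $\mu=\mu_{5K+7}$ and $\kappa=\kappa_{5K+7}$. The hypotheses pass to subintervals. So it suffices to prove $\cE_{s,t}[U_t]\le U_s$ when $t-s\le1/\kappa$.

Let $V^0=0$ and $V^1=Y$, and let $V^2,V^3,\dots$ list the $U^k\in\cU_{K+1}$. In this proof, $A^j,Z^j,\alpha^j$ refer to $V^j$. Write
\[
dU=-d\hat A-d\Gamma+\zeta\,dB,\qquad d\Gamma=1_{(s,\tau]}\big(\beta-\ug(r,U,\zeta)\big)dr\ge0,\qquad\Gamma_s=0 .
\]
By (G3), $\Gamma$ is finite. Define finite random measures on $(s,t]$ by
\[
dR^j=|dA^j-d\hat A|+\big\{|Z^j-\zeta|^2+|V^j-U|(1+|Z^j|^2)\big\}dr .
\]
The \emph{cost} of a predictable process $J$ with values in $\{0,1,\dots\}$ is
\[
R(J)=\sum_j\int1_{\{J=j\}}dR^j .
\]

\emph{Step 1. There are elementary predictable processes $J^n$, each with finitely many values, such that $R(J^n)\to0$ in probability.}

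Let $\mathcal N$ be a predictable set, with sections of Lebesgue measure zero, that carries the singular parts of all $dA^j$. Fix $\eps\in(0,1)$. On $(\tau,t]$ let $J=1$. On $(s,\tau]\setminus\mathcal N$ let $J$ be the least $j$ with
\[
|V^j-U|+|Z^j-\zeta|+|\alpha^j-\ug(r,U,\zeta)|<\eps .
\]
Such a $j$ exists a.e., by \eqref{local}. At all remaining points let $J=0$. These points cost nothing, since $dR^0$ is absolutely continuous on $(s,\tau]$. Hence $R(J)\le\eps\int_s^t(5+2|\zeta|^2)dr$.

Replacing the values $J>m$ by $0$ adds at most $\int1_{\{J>m\}}dR^0$, which tends to $0$ as $m\to\infty$. Finally, approximate the resulting finite predictable partition by an elementary one, in the finite measure
\[
H\mapsto E\Big[\big(1+\bar R(s,t]\big)^{-1}\int1_H\,d\bar R\Big],\qquad\bar R=\sum_{j\le m}R^j .
\]
This changes the cost arbitrarily little in probability.

\emph{Step 2. Discretization.} By Step 1,
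\[
W^n:=U_s+\sum_j\int_s^\cdot1_{\{J^n=j\}}(-dA^j+Z^jdB)-\Gamma
\]
converges to $U$ uniformly in probability. Take a partition of $[s,t]$ that contains the jump times of $J^n$ and the endpoints, within $[s,t]$, of the intervals of the $V^j$ that it uses. Let $x_i$ and $X_i$ be the initial and final values, on the $i$th cell, of the process selected by $J^n$. Put $w_i=\Delta_i+\Var_iX_i$. By (A4), $\cE_i[X_i]\le x_i$.

Fix $n$ and let the mesh tend to $0$. Lemma \ref{disc}(ii) gives, in probability, $\max_iw_i\to0$ and
\begin{align*}
\sum_iw_i&\to\int_s^t(1+|Z^{J^n}|^2)dr\le\int_s^t(1+2|\zeta|^2)dr+2R(J^n),\\
\sum_i|x_i-U_{t_i}|w_i&\to\int_s^t|V^{J^n}-U|(1+|Z^{J^n}|^2)dr\le R(J^n).
\end{align*}
So we can choose one partition for each $n$ such that $\sum_iw_i$ is bounded in probability, while $\max_i(w_i+\Delta_i\Gamma)$ and
\[
e_n:=\sup|W^n-U|+2\mu\sum_i|x_i-U_{t_i}|w_i
\]
tend to $0$ in probability.

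\emph{Step 3. A discrete supermartingale close to $U$.} Define $S_i=S^n_{t_i}$ by $S_0=U_s$ and
\[
S_{i+1}=X_i+c_i-(\Delta_i\Gamma\wedge1),\qquad c_i=S_i-x_i-2\mu|S_i-x_i|w_i ,
\]
until the first $i$ with $|S_i|>K+1$ or $2\mu w_i>1$. From that index on, freeze $S$ with slope $-\kappa$. Before freezing, $|c_i|\le2|S_i-x_i|\le4K+4$. Hence $|S|\le5K+7$ throughout. By (A1) and \eqref{T}, before freezing,
\[
\cE_i[S_{i+1}]\le\cE_i[X_i+c_i]\le x_i+c_i+\mu|c_i|w_i\le S_i .
\]
After freezing, $\cE_i[S_{i+1}]\le S_i$ by \eqref{const}. Therefore $\cE_{s,t}[S^n_t]\le U_s$.

With probability tending to $1$, all $2\mu w_i$ and $\Delta_i\Gamma$ are at most $1$. On that event, up to and including the freezing index,
\[
|S_m-U_{t_m}|\le e_n+2\mu\sum_{i<m}|S_i-U_{t_i}|w_i .
\]
The discrete Gronwall inequality bounds the left side by $e_n\exp(2\mu\sum_iw_i)$, which tends to $0$ in probability. So freezing occurs with vanishing probability, and $S^n_t\to U_t$ in probability. By (C), $\cE_{s,t}[U_t]\le U_s$.
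\end{proof}

\section{Proof of Theorem \ref{main}}\label{s7}

For the necessity of (C) we use a local form of the monotone stability theorem of Kobylanski \cite{Ko} and Barrieu and El Karoui \cite{BE}. It is proved in Section \ref{s8}.

\begin{lemma}\label{stab}
Let $Y^n$ be a monotone, uniformly bounded sequence of It\^o processes on $[0,t]$, with $|\alpha^n|\le\ell+\gamma|Z^n|^2$, where $\ell,\gamma$ are as in (G3). Then $Y^n$ converges uniformly, a.s., to an It\^o process $Y$. Along a subsequence, $Z^n\to Z$ and $\liminf\alpha^n\le\alpha\le\limsup\alpha^n$ a.e.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
In Steps 1 and 2 we assume (C) and use the pair constructed in Section \ref{s6}.

\emph{Step 1. The $\cE$--martingales are exactly the bounded solutions of \eqref{incl}.}
A bounded solution is an $\cE$--martingale by Theorem \ref{paste} and symmetry. Conversely, let $Y=\cE_{\cdot,t}[X]$, with $|Y|\le K$ and $dY=-dA+Z\,dB$. In view of \eqref{lower} and symmetry, we need only show that $A$ is absolutely continuous.

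Take $\ell,\gamma$ from (G3) for the level $K+1$. Fix a rational $q\in[0,t)$ and an integer $N\ge1$, and let
\[
\Lambda_r=\int_q^r\ell\,du,\qquad\rho=t\wedge\inf\{r\ge q:\ \Lambda_r\ge1\text{ or }\gamma_r>N\}.
\]
For $t'\in[q,t]$ put $\tau=\rho\wedge t'$. Define $U=Y$ on $(\tau,t]$ and
\[
U_r=\frac1{2N}\log E_r\exp\{2N(Y_\tau+\Lambda_\tau)\}-\Lambda_r,\qquad q\le r\le\tau .
\]
Then $U$ is continuous, $|U|\le K+1$, and $dU=-(\ell+N|\zeta|^2)dr+\zeta\,dB$ on $[q,\tau]$ for some $\zeta$. By Theorem \ref{paste}, $U$ is an $\cE$--supermartingale. Since $U_t=Y_t$, it follows that $U\ge Y$.

As $t'$ is arbitrary, this says that $\exp\{2N(Y+\Lambda)\}$, stopped at $\rho$, is an ordinary submartingale. By It\^o's formula, $dA\le(\ell+N|Z|^2)dr$ on $[q,\rho]$. These countably many intervals cover $(0,t)$. So $(dA)^+$ is absolutely continuous, and by symmetry so is $(dA)^-$.

\emph{Step 2. The pair satisfies (G2).}
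Let $U^k\in\cU_{K+1}$, let $[s,t]$ lie in its interval, and let $c$ be rational with $|c|\le2K$. Form $Y^n$ as in \eqref{Yn} from $U=U^k+c$. By Step 1,
\begin{equation}\label{sum}
\sum_i\big(\cE_i[U_{t_{i+1}}]-U_{t_i}\big)=\int_s^t\alpha^ndr-(A^k_t-A^k_s)-\int_s^t(Z^n-Z^k)\,dB,
\end{equation}
where $\alpha^n\ge\ug(r,Y^n,Z^n)$. By \eqref{T}, the left side is at most
\[
\mu_{3K+1}|c|\sum_i(\Delta_i+\Var_i\Delta_iU^k).
\]
By Lemmas \ref{unif} and \ref{vol}, along a subsequence we have, a.s., $Y^n\to U$ uniformly and $\sum_n\|Z^n-Z^k\|_{L^2(s,t)}<\infty$. Then (G3) justifies Fatou's lemma on each path. Using lower semicontinuity and Lemma \ref{disc}(ii), and letting $s,t$ vary, we obtain
\[
\ug(r,U^k+c,Z^k)\le\alpha^k+\mu_{3K+1}|c|(1+|Z^k|^2)\quad\text{a.e.}
\]
Outside the interval of $U^k$, this is the same inequality for the zero process.

Let $|y|,|y'|<K$. By \eqref{local}, we can let the triple of $U^k$ tend to $(y,z,\ug(r,y,z))$, while $c\to y'-y$. Lower semicontinuity gives
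\[
\ug(r,y',z)\le\ug(r,y,z)+\mu_{3K+1}|y'-y|(1+|z|^2).
\]
With symmetry, this is (G2). Together with Step 1 and Proposition \ref{G13}, it shows that $\cE$ has the generator $(\ug,\og)$.

\emph{Step 3. An evaluation with a generator satisfies (C).}
By (A1), we may replace $X_n$ by $\sup_{m\ge n}X_m$ and by $\inf_{m\ge n}X_m$. So let $X_n$ be monotone. The solutions $Y^n=\cE_{\cdot,t}[X_n]$ lie between two bounded solutions. By Lemma \ref{stab} and (G1), they converge uniformly to a bounded solution of \eqref{incl} with terminal value $X$. By uniqueness, this solution is $\cE_{\cdot,t}[X]$. Note that (T) was not used here.

\emph{Step 4. The generator is unique, and under (S) it is single--valued.}
Let $(\ug,\og)$ be any generator of $\cE$. We first construct some $\cE$--martingales. Let $g^0(r,y)$ be the point of $[\ug(r,y,0),\og(r,y,0)]$ nearest to $0$. It vanishes at $y=0$ and is $\nu_K$--Lipschitz on $[-K,K]$.

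Fix $y_0\in\R$, $\eta\in(0,1]$, $K\ge|y_0|+2$ and a bounded predictable $\zeta$. For rational $q\in[0,T)$ let $q'=T\wedge(q+1/(K\nu_K))$. For $f=\ug$ and $f=\og$, solve the forward equation
\[
dU^f=-f(r,U^f,\zeta)\,dr+\zeta\,dB,\qquad U^f_q=y_0 .
\]
Let $\tau_q$ be the first time at which one of the two solutions is at distance $\eta$ from $y_0$, or $q'$ if that is earlier. On $[\tau_q,q']$, continue both by $dU=-g^0(r,U)\,dr$. We obtain two solutions of \eqref{incl} on $[q,q']$, bounded by $K$, and hence two $\cE$--martingales. The comparison theorem for ordinary differential equations gives $U^{\ug}\ge U^{\og}$. By (G3) and the uniform continuity of $\int\zeta\,dB$, the intervals $[q,\tau_q]$ a.s.\ cover $[0,T]$.

Assume (S). The two martingales start from $y_0$, so $\cE_{0,q'}$ gives the same value to their terminal values. By (S) the terminal values coincide, and then so do the martingales and their drifts. Thus
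\begin{equation}\label{eq}
\ug(r,U^{\ug},\zeta)=\og(r,U^{\ug},\zeta)\quad\text{a.e.\ on each }[q,\tau_q].
\end{equation}
Suppose that, on a non-null set of $(r,\omega)$, we have $\ug<\og$ at some $(y,z)$. By (G2) and measurable selection, we can choose $y_0,\eta,\zeta$ such that, on a non-null set, $\ug(r,y,\zeta_r)<\og(r,y,\zeta_r)$ for all $|y-y_0|\le\eta$. This contradicts \eqref{eq}. So $\ug=\og$.

Now drop (S), and let $(\ug',\og')$ be another generator of $\cE$. The $\cE$--martingale $U^{\ug}$ solves \eqref{incl} for this pair too. So $\ug\ge\ug'$ at $(r,U^{\ug},\zeta)$, a.e.\ on each $[q,\tau_q]$. The same selection argument gives $\ug\ge\ug'$ for all $(y,z)$, a.e. Exchanging the pairs and using symmetry proves uniqueness.

\emph{Step 5. (T), (S) and (C$_0$) imply (C).}
By (A1) and symmetry, we may suppose $X_n\downarrow X$. Write $Y^n_s=\cE_{s,t}[X_n]$ and $Y_s=\cE_{s,t}[X]$. By (T), there is a constant $C$ with $\cE_{s,t}[X+\eps]\le Y_s+C\eps$ for all $s$ and all $\eps\in(0,1]$. Choose a countable set $D\ni0,t$ along which the essential suprema in (C) are attained. The sets $A_n=\{\sup_{s\in D}(Y^n_s-Y_s)>C\eps\}$ decrease with $n$.

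Let $\pi\subset D$ be finite and contain $0$ and $t$. Let $\sigma$ be the first $s\in\pi$ with $Y^n_s>Y_s+C\eps$, and let $A=\{\sigma<\infty\}$. We claim that, for $s\in\pi$,
\[
\cE_{s,t}[X+\eps1_A]\le Y^n_s\quad\text{on }\{\sigma\ge s\}.
\]
On $\{\sigma=s\}$ this follows from the choice of $C$. On $\{\sigma>s\}$ it follows by backward induction from (A1), (A3) and (A4), starting from $X\le X_n$.

Take $s=0$ and let $\pi$ increase to $D$. By (C$_0$), $\cE_{0,t}[X+\eps1_{A_n}]\le Y^n_0$. Letting $n\to\infty$ gives $\cE_{0,t}[X+\eps1_{\cap A_n}]\le\cE_{0,t}[X]$. By (S), $P(A_n)\to0$, which proves (C).

Steps 1--4 prove (i). Since (C) implies (C$_0$), part (ii) follows from (i) and Steps 4 and 5.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Under (A5$_0$) and (C), the left side of \eqref{sum} is at most $|c|\sum_i(e^{\mu\Delta_i}-1)$, which tends to $\mu|c|(t-s)$. Step 2 then shows that the generator is $\mu$--Lipschitz in $y$.

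Conversely, let $\cE$ have such a generator. Step 3 gives (C). Let $Y$ solve \eqref{incl}, and let $a(r,y)$ be the point of $[\ug(r,y,Z_r),\og(r,y,Z_r)]$ nearest to $\alpha_r$. It is $\mu$--Lipschitz in $y$, and $a(r,Y_r)=\alpha_r$. Solve
\[
\dot D_r=\alpha_r-a(r,Y_r+D_r),\qquad D_s=e^{\mu(t-s)}c^+-e^{-\mu(t-s)}c^- .
\]
Since $|\dot D|\le\mu|D|$, the process $D$ is bounded and $D_t\ge c$. Also $Y+D$ solves \eqref{incl}, with terminal value $X+D_t$. Hence $\cE_{s,t}[X+c]\le\cE_{s,t}[X+D_t]=Y_s+D_s$, which is (A5$_0$).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
BSDEs whose generator has the modulus $f$ are uniquely solvable in $L^2$ and satisfy the comparison theorem. Their solutions depend continuously on $X\in L^2$ in the norm $(E\sup|Y|^2)^{1/2}$; see \cite[Section 2]{ZL}. So, on bounded claims, both $\cE$ and $\cE^f$ satisfy (A5$_0$) and (C). By uniqueness, the pair constructed in Section \ref{s6} for $\cE^f$ is $(f,f)$.

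Let $U\in\cU$, and let $V$ be an $\cE$--submartingale that is a continuous semimartingale. By domination, $V-U$ is an $\cE^f$--submartingale on their common interval. The symmetric form of \eqref{lower}, applied to $\cE^f$, gives $\alpha^V-\alpha^U\le f(V-U,Z^V-Z^U)$ a.e. By \eqref{def},
\[
\og(r,y,z)-\ug(r,y',z')\le f(y-y',z-z').
\]
Thus $\ug=\og=g$ has the stated modulus. The identity $\cE=\cE^g$ extends from $L^\infty$ to $L^2$ by continuity.
\end{proof}

\section{Proofs of Lemmas \ref{disc} and \ref{stab}}\label{s8}

\begin{proof}[Proof of Lemma \ref{disc}]
(i) Multiply $\eta_i$ by the indicator of $\{\sum_{j<i}\eta_j^2\le1\}\in\cF_{t_i}$. With probability tending to $1$, this changes neither the $\eta_i$ nor the $E_i\eta_i$. For the new array, $E\sum\eta_i^2\to0$ by bounded convergence. Now apply Doob's and Jensen's inequalities.

(ii) Let $M=\int_s^\cdot Z\,dB$, and let $\tau$ be the first time at which $|M|\ge N$. Apply (i) to $\eta_i=1_{\{t_i<\tau\}}(\Delta_iU-\Delta_iM_{\cdot\wedge\tau})$. On $\{\tau=\infty\}$ we have $\eta_i=-\Delta_iA$ and $E_i\eta_i=E_i\Delta_iU$. Letting $N\to\infty$, we obtain the first limit, and also $\sum(E_i\Delta_iU)^2\to0$. The second limit then follows from (i) with $\eta_i=(\Delta_iU)^2$.
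\end{proof}

\begin{proof}[Proof of Lemma \ref{stab}]
By symmetry, let $Y^n$ decrease to $Y$. Stop all processes when $\gamma_r+\int_0^r\ell\,du$ exceeds $N$. It suffices to treat the stopped processes, for each $N$. By It\^o's formula, $\exp\{2N(\pm Y^n+\int_0^\cdot\ell\,du)\}$ are bounded continuous submartingales.

A bounded decreasing limit of continuous submartingales is right continuous with left limits \cite[VI.18]{DM}. So $Y$ has this property, and both processes $\exp\{2N(\pm Y+\int_0^\cdot\ell\,du)\}$ are submartingales. In a Brownian filtration, the Doob--Meyer decomposition shows that a submartingale can only jump upwards. Therefore $Y$ is continuous, and the convergence is uniform by Dini's theorem.

It\^o's formula for $e^{4NY^n}$ bounds $E\int|Z^n|^2dr$, and hence $E\int|\alpha^n|dr$, uniformly in $n$. With $D=Y^n-Y^m$, we have
\[
\int_0^t|Z^n-Z^m|^2dr\le D_t^2+2\sup|D|\int_0^t|\alpha^n-\alpha^m|\,dr-2\int_0^tD(Z^n-Z^m)\,dB .
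\]
The right side tends to $0$ in probability as $n,m\to\infty$. So there is a predictable $Z$ such that, along a subsequence and a.s., $\sum_n\|Z^n-Z\|_{L^2(0,t)}<\infty$ and $\int Z^ndB\to\int Z\,dB$ uniformly.

Then $\sup_n|\alpha^n|$ is integrable on almost every path, and $\int_0^\cdot\alpha^ndr$ converges uniformly to $A=Y_0-Y+\int_0^\cdot Z\,dB$. By Fatou's lemma, each increment of $A$ lies between the integrals of $\liminf\alpha^n$ and $\limsup\alpha^n$. Hence $A$ is absolutely continuous, and its density lies between these two limits.
\end{proof}

\end{document}
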